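\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\act}{\curvearrowright}

\begin{document}

\title[Convergence groups and invariable generation]{A short proof that convergence groups are not invariably generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelander proved that a non-elementary convergence group with a faithful minimal convergence action has independent representatives of its non-trivial conjugacy classes which generate a proper subgroup. We derive this directly from the definition of a convergence action, without the classification of elements, limit sets, generic freeness or Baire's theorem.
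\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Kantor, Lubotzky and Shalev \cite{KLS} about hyperbolic groups, T.~Gelander \cite{Gel} proved that every non-elementary convergence group has a proper subgroup meeting all of its conjugacy classes. When the group has a faithful minimal convergence action, his subgroup is a free product of cyclic groups, one for each non-trivial class. This note gives a shorter, self-contained proof of the full statement, torsion included.

\subsection{Invariable generation}
A group is {\it invariably generated}, or IG, if every set of representatives of its conjugacy classes generates it. Finite groups and virtually solvable groups have this property. Wiegold \cite{W76} showed that non-abelian free groups do not, by conjugating the representatives far apart so that they become independent. Here a family of elements is {\it independent} if the cyclic groups generated by its members generate their free product.

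Gelander's dynamical form of this construction was later adapted to Thompson's groups $T$ and $V$ by Gelander, Golan and Juschenko \cite{GGJ}, and to further groups of homeomorphisms in \cite{PT,NPT}. Bestvina and Fujiwara \cite[Theorem 7.1]{BF} proved that acylindrically hyperbolic groups are not IG. By a theorem of Sun \cite{Sun}, these include the non-elementary convergence groups.

\subsection{Convergence groups}
Convergence groups go back to Furstenberg \cite{Fur} and to Gehring and Martin \cite{GM}. They are modelled on Kleinian groups acting on the sphere, and include hyperbolic and relatively hyperbolic groups acting on their boundaries. The definitions are recalled in Section \ref{sec:def}. We shall prove:

\begin{theorem}[Gelander]\label{thm}
Suppose that a non-elementary convergence group $\Gamma$ has a faithful minimal convergence action. Then one can choose one element from each non-trivial conjugacy class so that the resulting set $I$ is independent and $\langle I\rangle\ne\Gamma$.
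\end{theorem}

\begin{cor}[Gelander]\label{cor:IG}
No non-elementary convergence group is IG.
\end{cor}

The ping-pong scheme is that of \cite{Gel}. One assigns disjoint open sets to the conjugacy classes, and seeks in each class an element whose non-trivial powers all send the complement of its open set into that set. The difficulty lies in finding these elements. In \cite{Gel}, elements of infinite order are handled by the dynamics of parabolic and loxodromic elements and a Baire category argument. Torsion is handled by proving that the action is generically free and applying Baire's theorem again. The conjugators come from the density of the pairs of loxodromic fixed points.

We replace all of this by the single argument of Proposition \ref{prop:main}. Its starting point is that the map
$$
 x\mapsto (x,\gamma x,\gamma^2x)
$$
commutes with $\langle\gamma\rangle$. So a power of $\gamma$ which almost fixes one point almost fixes three, and only finitely many elements can do that. It then suffices to take an open set to which the fewest powers of $\gamma$ return. Such a set is {\it weakly wandering} in the sense of \cite{GGJ}: each power either moves it off itself or fixes it pointwise. Generic freeness is not needed, because we play ping-pong away from a finite set that only the identity fixes pointwise.

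\section{Definitions and three properties of convergence actions}\label{sec:def}

Throughout, $X$ is a compact Hausdorff space and $\Gamma$ acts on it by homeomorphisms. The action is {\it minimal} if all orbits are dense.

\begin{definition}
An infinite set $\Phi\subset\Gamma$ is {\it collapsing}, with attracting point $a\in X$ and repelling point $r\in X$ (possibly equal), if for all closed sets $K\not\ni r$ and $L\not\ni a$, only finitely many $\phi\in\Phi$ satisfy $\phi K\cap L\ne\emptyset$. We call $\Gamma\act X$ a {\it convergence action} if each infinite subset of $\Gamma$ contains a collapsing set.
\end{definition}

A {\it convergence group} is a group with a convergence action on a compact metrisable space with at least three points. It is {\it non-elementary} if it is infinite and preserves no set of one or two points.

The following lemma is the easy half of the well-known description of convergence actions by properness on triples \cite[Proposition 1.1]{Bow}.

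\begin{lem}\label{lem:three}
Let $\Gamma\act X$ be a convergence action, and let each of $(K_1,K_2,K_3)$ and $(L_1,L_2,L_3)$ be a triple of pairwise disjoint closed sets. Then only finitely many $g\in\Gamma$ satisfy $gK_i\cap L_i\ne\emptyset$ for all three $i$.
\end{lem}

\begin{proof}
Otherwise these elements contain a collapsing set, with points $a$ and $r$. At most one $K_i$ contains $r$ and at most one $L_i$ contains $a$. So for some $i$ we have $r\notin K_i$ and $a\notin L_i$, contradicting the definition.
\end{proof}

\begin{cor}\label{cor:base}
Let $\Gamma\act X$ be a convergence action with $|X|\ge 3$.
\begin{enumerate}
\item The kernel of the action is finite, and is the pointwise stabiliser of a non-empty finite set $F\subset X$.
\item If $X$ is metrisable, then $\Gamma$ is countable.
\end{enumerate}
\end{cor}

\begin{proof}
Fix distinct points $x_1,x_2,x_3$, and use Lemma \ref{lem:three} with $K_i=\{x_i\}$.

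(1) Only finitely many elements fix all three points. For each of these that acts non-trivially, add to $\{x_1,x_2,x_3\}$ a point that it moves.

(2) Fix a countable base of $X$. Each $g\in\Gamma$ sends $x_1,x_2,x_3$ into three basic sets with pairwise disjoint closures, and each such triple of sets serves only finitely many $g$.
\end{proof}

\begin{prop}[Main Proposition]\label{prop:main}
Let $\Gamma\act X$ be a minimal convergence action of an infinite group. Let $U$ be a non-empty open set such that only the identity fixes $X\setminus U$ pointwise. Then every $\gamma\in\Gamma$ has a conjugate $\alpha$ such that
$$
 \beta(X\setminus U)\subset U\quad\text{for all }\beta\in\langle\alpha\rangle\setminus\{1\}.
$$
\end{prop}

\begin{proof}
For a non-empty open set $O$, put
$$
 R(O)=\{h\in\langle\gamma\rangle: hO\cap O\ne\emptyset\}.
$$
We claim that some $R(O)$ is finite. This is clear if $\gamma^2=1$. Otherwise $\gamma^2$ moves some point $x$, so $x,\gamma x,\gamma^2x$ are distinct. Take an open set $O\ni x$ so small that $\overline O,\gamma\overline O,\gamma^2\overline O$ are pairwise disjoint. Every $h\in R(O)$ commutes with $\gamma$, so
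$$
 h(\gamma^i\overline O)\cap\gamma^i\overline O=\gamma^i(h\overline O\cap\overline O)\ne\emptyset\qquad (i=0,1,2),
$$
and Lemma \ref{lem:three} proves the claim.

Now choose $O$ with $|R(O)|$ least possible. Then every $h\in R(O)$ fixes $O$ pointwise. Indeed, if $h$ moved a point of $O$, a small open neighbourhood $O'\subset O$ of that point would have $R(O')\subset R(O)\setminus\{h\}$.

Being infinite, $\Gamma$ contains a collapsing set, with points $a$ and $r$. By minimality there are $s,t\in\Gamma$ with $sa\in O$ and $tr\in U$. The closed sets $K=t^{-1}(X\setminus U)$ and $L=s^{-1}(X\setminus O)$ miss $r$ and $a$ respectively, so $\phi K\cap L=\emptyset$ for some $\phi\in\Gamma$. Thus $\delta=s\phi t^{-1}$ maps $X\setminus U$ into $O$.

Set $\alpha=\delta^{-1}\gamma\delta$. Suppose that $\beta=\delta^{-1}h\delta$, with $h\in\langle\gamma\rangle$, sends some point of $X\setminus U$ into $X\setminus U$. Then $h\in R(O)$, so $h$ fixes $O$ pointwise. Hence $\beta$ fixes $X\setminus U$ pointwise, and $\beta=1$.
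\end{proof}

\section{The proof of Theorem \ref{thm}}

A non-elementary convergence group is infinite, and it is countable by Corollary \ref{cor:base}(2). Theorem \ref{thm} therefore follows by applying the next statement to a list with one element from each non-trivial conjugacy class.

\begin{thm}\label{thm:main}
Let $\Gamma\act X$ be a faithful minimal convergence action of an infinite group, and let $\gamma_1,\gamma_2,\ldots$ be a finite or infinite sequence of non-trivial elements. Then there are conjugates $\alpha_n$ of $\gamma_n$ which are independent and generate a proper subgroup of $\Gamma$.
\end{thm}

\begin{rem}
The sequence may have repetitions. So, as observed in \cite{Gel}, each non-trivial class in Theorem \ref{thm} may be represented any prescribed finite or countable number of times.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The space $X$ is infinite, since an infinite group acts on it faithfully. Let $F$ be given by Corollary \ref{cor:base}(1), and choose pairwise disjoint non-empty open sets $U_0,U_1,U_2,\ldots$ in $X\setminus F$. (An infinite open set $W$ has non-empty open subsets $V,V'$ with disjoint closures. One of $W\setminus\overline V$ and $W\setminus\overline{V'}$ is infinite, say the first. Keep $V$ and repeat inside $W\setminus\overline V$.)

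Since $F\subset X\setminus U_n$, Proposition \ref{prop:main} gives, for $n\ge1$, a conjugate $\alpha_n$ of $\gamma_n$ whose non-trivial powers all map $X\setminus U_n$ into $U_n$. Fix $x\in F$ and consider a product
$$
 w=\beta_k\cdots\beta_1,\qquad k\ge1,\quad \beta_j\in\langle\alpha_{n_j}\rangle\setminus\{1\},\quad n_j\ne n_{j+1}.
$$
Applying the factors in turn carries $x$ into $U_{n_1}$, then into $U_{n_2}$, and so on. Hence $wx\in U_{n_k}$. In particular $w\ne1$, so the $\alpha_n$ are independent. It also follows that the orbit of $x$ under $\langle\alpha_1,\alpha_2,\ldots\rangle$ misses $U_0$. As $\Gamma x$ is dense, this subgroup is proper.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:IG}]
Let $\Gamma\act X$ be a non-elementary convergence action with $X$ metrisable. By compactness and Zorn's lemma there is a minimal non-empty closed invariant set $Y\subset X$, and $|Y|\ge3$ by non-elementarity. The action on $Y$ is again a convergence action, since an attracting or repelling point outside $Y$ can be replaced by any point of $Y$. Its kernel $N$ is finite by Corollary \ref{cor:base}(1), so Theorem \ref{thm} applies to $\Gamma/N\act Y$. The preimage of $\langle I\rangle$ is a proper subgroup of $\Gamma$ meeting every conjugacy class.
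\end{proof}

\end{document}
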